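\documentclass[a4paper, reqno, 10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm, amsfonts, amssymb, amsmath, mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\setlist[enumerate]{label=\textup{(\roman*)}, leftmargin=2.2em}

\newtheorem{theoremalphabetical}{Theorem}
\renewcommand{\thetheoremalphabetical}{\Alph{theoremalphabetical}}
\newtheorem{propositionalphabetical}[theoremalphabetical]{Proposition}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{apptheorem}{Theorem}[section]
\newtheorem{applemma}[apptheorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\defeq}{\vcentcolon=}
\newcommand{\lra}{\longrightarrow}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ker}{\operatorname{Ker}}
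\newcommand{\hy}{\mathrm{hy}}
\newcommand{\la}{\mathrm{la}}
\newcommand{\cotimes}{\mathbin{\widehat{\otimes}}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\uh}{\underline{h}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BG}{\mathbb{G}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\DM}{\mathcal{D}}
\newcommand{\Fg}{\mathfrak{g}}

\title[Partial Fractions on the Drinfeld Upper Half Space]{Equivariant Vector Bundles on the Drinfeld Upper Half Space via Partial Fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Orlik and Linden on the $\GL_{d+1}(K)$-representation afforded by the sections of a homogeneous vector bundle over the Drinfeld upper half space, for a non-archimedean local field $K$ of any characteristic. The filtration is constructed on each of the standard affinoids, where it comes from a partial fraction decomposition. The theorem then follows by taking an inductive limit of dual spaces. Neither the fundamental complex of \'etale sheaves nor norm estimates for \v{C}ech differentials are needed.
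\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $K$ be a non-archimedean local field and $d\geq 1$. Removing all $K$-rational hyperplanes from $\BP^d_K$ leaves a rigid analytic Stein space $\CX$, the Drinfeld upper half space, on which $G=\GL_{d+1}(K)$ acts. Every homogeneous vector bundle $\CE$ on $\BP^d_K$ therefore gives a representation of $G$ on the Fr\'echet space $H^0(\CX,\CE)$. The holomorphic discrete series of Schneider \cite{Sch92} arises in this way.

For $p$-adic $K$, the structure of this representation was found by Schneider and Teitelbaum \cite{ST02b} when $\CE$ is the canonical bundle, by Pohlkamp \cite{Poh} when $\CE$ is trivial, and by Orlik \cite{Orl08} in general. Linden \cite{Lin23} removed the restriction on the characteristic by recasting the answer in terms of distribution algebras, and developed the functors that appear there in \cite{Lin24}. For recent work on these representations, see \cite{BQ24, LSW26}.

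Our purpose is to give a simpler proof of Linden's theorem.

\begin{theoremalphabetical}[{\cite[Thm.\ A]{Lin23}}]\label{ThmA}
Let $K$ be a non-archimedean local field of arbitrary characteristic, and let $\CE$ be a $\GL_{d+1,K}$-equivariant vector bundle on $\BP^d_K$. There is a chain of closed $G$-stable subspaces
\[
H^0(\CX,\CE)=V^d\supset V^{d-1}\supset\ldots\supset V^0=H^0(\BP^d_K,\CE)
\]
whose subquotients fit into strictly exact sequences of locally analytic $G$-representations
\[
0\lra H^j(\BP^d_K,\CE)'\otimes_K v^G_{P_{(d-j+1,1,\ldots,1)}}\lra (V^j/V^{j-1})'_b\lra (\DM_j)'_b\lra 0 ,
\]
for $j=1,\ldots,d$, where
\[
\DM_j\defeq D(G)\cotimes_{D(\Fg,P_{(d-j+1,j)}),\iota}\Big(\tH^j_{(\BP^{d-j}_K)^{\mathrm{rig}}}(\BP^d_K,\CE)\cotimes_K\big(v^{\GL_j(K)}_{B_j}\big)'_b\Big).
\]
\end{theoremalphabetical}

Here $P_{(\ldots)}$ is the group of lower block triangular matrices with the indicated block sizes, and $B_j$ is the lower Borel subgroup of $\GL_j(K)$. The letter $v$ stands for a smooth generalized Steinberg representation over $K$, with its finest locally convex topology. The group $P=P_{(d-j+1,j)}$ acts on $v^{\GL_j(K)}_{B_j}$ through its quotient $\GL_j(K)$. The tilde indicates the kernel of the map from local to global cohomology. Inside the algebra $D(G)$ of locally analytic distributions, the hyperalgebra $\hy(G)$ is spanned by the linear forms that extract a Taylor coefficient at the identity, and $D(\Fg,P)$ is the subalgebra generated by $\hy(G)$ and $D(P)$. Its action on the term in brackets is constructed in Section \ref{SecTensor}. Finally, $\cotimes_{D(\Fg,P),\iota}$ denotes the Hausdorff completion of the tensor product over $D(\Fg,P)$, topologized as a quotient of the inductive tensor product over $K$.

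The proof in \cite{Lin23} follows Orlik's strategy and has three substantial parts. First, the constant \'etale sheaf on the pseudo-adic space $\BP^d_K\setminus\CX$ is resolved by Orlik's fundamental complex. This leads to a spectral sequence of projective limits, whose analysis requires several Mittag-Leffler arguments \cite[\S 2]{Orl08}, \cite[\S 3.1]{Lin23}. Second, local cohomology along tubes is shown to be Hausdorff by estimates for the \v{C}ech differentials that are uniform in the weight \cite[\S\S 2.4, 2.5]{Lin23}. Third, the outcome is compared with $\DM_j$ by means of a theory of vector-valued germs, first over $\GL_{d+1}(\CO_K)$ and then over $G$ \cite[\S\S 1.6, 3.2, 3.3]{Lin23}.

We replace the first part by a statement about a single member $\CX_n$ of the standard affinoid exhaustion of $\CX$.

\begin{propositionalphabetical}[Proposition \ref{PropFinite}]\label{PropB}
For every vector bundle $\CE$ on $\BP^d_K$, the Banach space $\CE(\CX_n)$ has a natural filtration by closed subspaces $\CE(\CX_n)=V^d_n\supset\ldots\supset V^0_n=H^0(\BP^d_K,\CE)$. The quotient $V^j_n/V^{j-1}_n$ is the direct sum of a finite-dimensional space and of finitely many spaces of principal parts $\tH^j_T(\BP^d_K,\CE)$, where $T$ is a tube of codimension $j$.
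\end{propositionalphabetical}

The complement of $\CX_n$ is a finite union of tubes around hyperplanes, and the proposition comes from the ordinary Mayer--Vietoris spectral sequence of this union. By Nakayama's lemma its rows are built from the complexes of spanning subsets of finite families of vectors. This forces the $E_2$-page onto one diagonal. We dualize before letting $n$ grow, so that only the exactness of inductive limits is used.

The second part becomes a few lines: embedding $\CE$ into a sum of line bundles embeds its local cohomology into a space of Laurent series (Proposition \ref{PropLocal}). For the third part, we identify both sides $G$-equivariantly with one space of functions on $G$. This needs only Taylor series of scalar functions and Baire's theorem (Propositions \ref{PropTensor} and \ref{PropLimit}).

Several ingredients are due to others. The Mayer--Vietoris spectral sequence for tubes, the use of elementary divisors to describe their intersections, and the comparison of tuples of hyperplanes with flags come from Schneider and Stuhler \cite[\S\S 1--3]{SS91}. They apply them to homotopy invariant cohomology theories, for which there are no principal parts. Junger \cite{Jun20} combines the same geometry with Mayer--Vietoris arguments and partial fractions to study bounded and invertible functions. Lemma \ref{LemFolkman} is a form of a theorem of Folkman \cite{Fol66}. Proposition \ref{PropB} has algebraic precursors for finite arrangements in \cite{BV99, AGZ03}. Corollary \ref{CorLA} is proved as in \cite{ST02b}. The idea that equivariance under $\hy(G)$ and $P$ amounts to equivariance under a neighbourhood of $P$ is taken from \cite[\S 3.2]{Lin23}, and the use of the Iwasawa decomposition in Proposition \ref{PropTensor} from \cite[\S 3.3]{Lin23}.

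No result of \cite{Orl08, Lin23, Lin24} is assumed. We rely on the foundations of rigid geometry, including the acyclicity theorems of Tate and Kiehl and GAGA, and on the functional analysis listed in Appendix \ref{App}. Section 1 treats local cohomology. Section 2 proves Proposition \ref{PropB}, and Section 3 deduces Theorem \ref{ThmA}.

\subsection*{Notation and Conventions}

We fix a uniformizer $\pi$ of $K$. Let $\BP$ be the rigid analytic projective space of dimension $d$, let $W=\bigoplus_{i=0}^d KX_i$ be its space of linear forms, and put $W_0\defeq\bigoplus_{i=0}^d\CO_KX_i$. Points $z\in\BP$ are normalized by $\max_i\abs{X_i(z)}=1$. We identify $G$ with $\GL(W)$, so that $g\in G$ maps the hyperplane $l=0$ to the hyperplane $gl=0$, and $\CE(U)$ to $\CE(gU)$. We put $G_0\defeq\GL(W_0)$. For $n\geq1$, the matrices $1+\pi^ny$ with $\abs{y}\leq1$ form a rigid analytic group $\BG_n$, and $G_n\defeq\BG_n(K)$. For $0\leq r\leq d+1$ we set $J_r\defeq\{X_{d-r+1},\ldots,X_d\}$. Thus $\BP^{d-j}_K$ is the zero set of $J_j$, and $P_{(d-j+1,j)}$ is its stabilizer.

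We abbreviate $H^q\defeq H^q(\BP,\CE)$. If $Y\subset\BP$ has admissible open complement, we write $H^q_Y=H^q_Y(\CE)$ for the cohomology with support in $Y$, and $\tH^q_Y\defeq\Ker(H^q_Y\to H^q)$. For $Y\subset Y'$, we call the transpose of $\tH^q_Y\to\tH^q_{Y'}$ \emph{restriction}. The continuous dual of $E$ is $E'$, and $E'_b$ is the strong dual. The coboundary of a function $\phi$ of $k$ variables is
\[
(\dd\phi)(h_0,\ldots,h_k)\defeq\sum_{i=0}^k(-1)^i\phi(h_0,\ldots,\widehat{h_i},\ldots,h_k).
\]

\section{Local Cohomology with respect to Tubes}

\subsection{Affinoids and Tubes Attached to Rational Hyperplanes}

Let $\CH$ be the set of lines in $W$. We represent a line $h$ by a generator of $h\cap W_0$, again called $h$. The classes modulo $\pi^n$ form a finite set $\CH_n$, and $\CH=\varprojlim_n\CH_n$. For $S\subset\CH$ and $n\geq1$ we put
\begin{align*}
A_n(S)&\defeq\big\{z\in\BP \,\big\vert\, \abs{h(z)}\geq\abs{\pi}^{n-1}\text{ for all }h\in S\big\},\\
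T_n(S)&\defeq\big\{z\in\BP \,\big\vert\, \abs{h(z)}<\abs{\pi}^{n-1}\text{ for all }h\in S\big\}.
\end{align*}
These sets depend only on the image of $S$ in $\CH_n$. We write $L(S)$ for the zero set of $S$, and $A_\infty(S)\defeq\bigcup_nA_n(S)$. The same notation is used for tuples. The sets $\CX_n\defeq A_n(\CH)$ form an admissible covering of $\CX$ \cite[\S 1]{SS91}. Likewise, for finite $S$, the $A_n(S)$ cover the Zariski open set $A_\infty(S)$ admissibly.

\begin{lemma}\label{LemAffinoid}
Let $S\subset\CH$ be non-empty.
\begin{enumerate}
\item The set $A_n(S)$ is affinoid, and $\CE(A_{n+1}(S))\to\CE(A_n(S))$ is compact with dense image.
\item The group $G_n$ stabilizes $A_n(S)$. There is a bounded family $(c_\alpha)$ of continuous endomorphisms of $\CE(A_n(S))$, tending to zero pointwise, such that $1+\pi^ny\in G_n$ acts as $\sum_\alpha y^\alpha c_\alpha$.
\end{enumerate}
\end{lemma}

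\begin{proof}
For (i) we may take $S$ finite. For one line $h$, the sets $A_n(h)\subset A_{n+1}(h)$ are concentric closed polydiscs of radii $\abs{\pi}^{1-n}<\abs{\pi}^{-n}$. Since $\BP$ is separated, the diagonal is a closed immersion of $A_{n+1}(S)$ into $\prod_{h\in S}A_{n+1}(h)$, and $A_n(S)$ is the preimage of $\prod_{h\in S}A_n(h)$. The restriction map for functions on these two polydiscs is compact with dense image. The map in (i) is a quotient of a finite sum of copies of it.

A point of $\BG_n$ preserves the normalization of $z$ and changes $h(z)$ by at most $\abs{\pi}^n$. Hence $\BG_n$ acts on $A_n(S)$. The equivariant structure of $\CE$ then gives a continuous map $\CE(A_n(S))\to\CO(\BG_n)\cotimes_K\CE(A_n(S))$ which sends a section to its orbit map. This is (ii).
\end{proof}

\begin{corollary}\label{CorLA}
The space $H^0(\CX,\CE)$ is a nuclear Fr\'echet space. Its strong dual $\Lambda$ is the increasing union of the Banach spaces $\Lambda_n\defeq\CE(\CX_n)'$, and is a locally analytic $G$-representation of compact type.
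\end{corollary}

\begin{proof}
The topological assertions follow from Lemma \ref{LemAffinoid} (i) and Theorem \ref{ThmFA} (i), (ii). The group $G$ acts by continuous automorphisms. By Lemma \ref{LemAffinoid} (ii), the orbit map of $\lambda\in\Lambda_n$ is given on $G_{n+1}$ by a power series that converges in the norm of $\Lambda_n$. Applying this to the translates of $\lambda$ gives analyticity near every point of $G$.
\end{proof}

A \emph{tube of codimension $r$} is a $G$-translate of
\[
T_1(J_r)=\Big\{z\in\BP \,\Big\vert\, \max_{i>d-r}\abs{X_i(z)}<\max_{i\leq d-r}\abs{X_i(z)}\Big\}.
\]
This is $\BP$ for $r=0$ and is empty for $r=d+1$. For $S\subset\CH_n$, let $\langle S\rangle\subset W_0/\pi^nW_0$ be the submodule generated by $S$, and let $r_n(S)$ be its minimal number of generators. As this is also the dimension of the submodule killed by $\pi$, it is monotone in $S$. For a tuple $\uh\in\CH^k$, the number $r_n(\uh)$ counts the elementary divisors of $\uh$ of valuation less than $n$. So it is non-decreasing in $n$ and eventually equals the dimension of the span of $\uh$.

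\begin{lemma}\label{LemTube}
For $S\subset\CH_n$, the set $T_n(S)$ depends only on $\langle S\rangle$ and is a tube of codimension $r_n(S)$.
\end{lemma}

\begin{proof}
Let $r=r_n(S)$, and let $Q\subset W_0$ be the preimage of $\langle S\rangle$. Then $T_n(S)$ is defined by $\abs{l(z)}<\abs{\pi}^{n-1}$ for all $l\in Q$. Choose a basis $Y_0,\ldots,Y_d$ of $W_0$ with $Q=\bigoplus_i\pi^{a_i}\CO_KY_i$ and $n\geq a_0\geq\ldots\geq a_d$. We have $a_i<n$ exactly for $i>d-r$. For these $i$ put $Y_i'\defeq\pi^{a_i+1-n}Y_i$, so that $T_n(S)$ is defined by $\max_{i>d-r}\abs{Y'_i(z)}<1$. Since $\abs{Y_i(z)}\leq\abs{Y_i'(z)}$ and $\max_{0\leq i\leq d}\abs{Y_i(z)}=1$, this condition is equivalent to $\max_{i>d-r}\abs{Y'_i(z)}<\max_{i\leq d-r}\abs{Y_i(z)}$.
\end{proof}

\subsection{Vanishing and Hausdorffness}

Let $Y$ be a tube or a $K$-rational linear subspace of $\BP$. The space $\tH^q_Y$ is topologized as a quotient of $H^{q-1}(\BP\setminus Y,\CE)$. The latter carries its usual topology, defined by the \v{C}ech complex of any countable admissible covering by affinoid or Stein subsets \cite[1.6]{vdP92}. The maps induced by inclusions of supports and by elements of $G$ are continuous. Suppose that the covering has exactly $q$ members, with intersection $U$. Then $\CE(U)$ is the top term of the alternating \v{C}ech complex, and we obtain a topological quotient map
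\[
\sigma\colon\CE(U)\lra\tH^q_Y ,
\]
which we call the \emph{symbol map}. In particular there is a symbol map $\CE(A_n(S))\to\tH^{q}_{T_n(S)}$ for every $S\subset\CH_n$ with $\# S=q\geq 1$.

\begin{proposition}\label{PropLocal}
Let $\CE$ be any vector bundle on $\BP^d_K$, and let $Y$ be a tube or a $K$-rational linear subspace of codimension $r$.
\begin{enumerate}
\item We have $H^q_Y=0$ for $q<r$. The map $H^q_Y\to H^q$ is surjective for $q=r$ and bijective for $q>r$. In particular $\tH^q_Y=0$ for $q\neq r$.
\item The space $\tH^r_Y$ is Hausdorff. Hence it is a Banach space if $Y$ is a tube, and a nuclear Fr\'echet space if $Y$ is linear.
\end{enumerate}
\end{proposition}

\begin{proof}
The cases $r=0$ and $r=d+1$ are trivial, with $\tH^r_Y=0$. Otherwise we may assume that $Y$ is $T_1(J)$ or $L(J)$, where $J=J_r$. For $S\subset J$ put $U_S\defeq A_1(S)$ in the first case and $U_S\defeq A_\infty(S)$ in the second, so that $U_\emptyset=\BP$. The $r$ sets $U_{\{X_i\}}$ form an acyclic covering of $\BP\setminus Y$. Thus $H^q(\BP\setminus Y,\CE)=0$ for $q\geq r$, which proves the assertions in (i) for $q\geq r$.

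Consider first the bundle $\CO(m)$ with $m\geq0$. It has no higher cohomology on $\BP$, so $H^\bullet_Y(\CO(m))$ is computed by the augmented \v{C}ech complex $\bigoplus_{S\subset J}\CO(m)(U_S)$, graded by $\# S$. The elements of $\CO(m)(U_S)$ are the Laurent series $\sum a_\mu X^\mu$ of degree $m$ in which only variables from $S$ have negative exponents, subject to a growth condition that does not depend on $S$. In the first case this condition is $a_\mu\to0$. In the second it is $\abs{a_\mu}\rho^{\sum\abs{\mu_i}}\to0$ for all $\rho>0$.

Sort the monomials by the set $J'\subset J$ of variables with negative exponent. This splits the complex into a finite topological direct sum. The summand for $J'$ is a fixed space of series tensored with the cochain complex of $\{S\mid J'\subset S\subset J\}$, which is acyclic unless $J'=J$. Hence $H^q_Y(\CO(m))=0$ for $q\neq r$, and the symbol map for $\CO(m)$ has closed kernel.

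For general $\CE$, the bundle $\CE^\vee(m)$ is globally generated for some $m\geq0$. Dualizing gives an exact sequence of vector bundles $0\to\CE\to\CO(m)^a\to\CE_1\to0$, and so exact sequences
\[
H^{q-1}_Y(\CE_1)\lra H^q_Y(\CE)\lra H^q_Y(\CO(m))^a .
\]
Induction on $q$, for all bundles at once, shows that $H^q_Y(\CE)=0$ for $q<r$. It follows that $H^r_Y(\CE)\to H^r_Y(\CO(m))^a$ is injective. So the kernel of the symbol map for $\CE$ is the preimage of a closed subspace under the continuous map $\CE(U_J)\to\CO(m)(U_J)^a$, and is closed. Finally, $\CE(A_\infty(J))$ is a nuclear Fr\'echet space by Lemma \ref{LemAffinoid} (i).
\end{proof}

\begin{corollary}\label{CorStalk}
Let $S\subset\CH$ be finite and $1\leq j\leq d$. Every tube containing $L(S)$ contains some $T_n(S)$, and restriction induces a bijection
\[
\varinjlim_n\big(\tH^j_{T_n(S)}\big)'\overset{\cong}{\lra}\big(\tH^j_{L(S)}\big)' .
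\]
For $S=J_j$, each term on the left injects into the right hand side.
\end{corollary}

\begin{proof}
If a tube contains $L(S)$, then $\max_{h\in S}\abs{h(z)}$ is bounded away from zero on its quasi-compact complement. This gives the first claim and shows that the inductive limit depends only on $L(S)$. After a translation we may therefore assume $S=J_r$. By Proposition \ref{PropLocal} (i) both sides vanish unless $r=j$.

Let $r=j$. For $n\leq\infty$, the kernel of the symbol map on $\CE(A_n(S))$ is spanned by the images of the $\CE(A_n(S'))$ with $S'\subset S$, $\# S'=j-1$, together with cocycles representing the classes in $H^{j-1}$. These cocycles can be chosen in $\CE(A_\infty(S))$. By Lemma \ref{LemAffinoid} (i) and Theorem \ref{ThmFA} (ii), the space $\CE(A_\infty(S))$ is dense in $\CE(A_n(S))$, the kernel for $\infty$ is dense in the kernel for $n$, and every continuous linear form on $\CE(A_\infty(S))$ extends to some $\CE(A_n(S))$. The remaining claims follow.
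\end{proof}

\section{Partial Fractions on the Affinoids $\CX_n$}

In this section $\CE$ may be any vector bundle on $\BP^d_K$, except where the action of $G$ is mentioned.

\subsection{The Mayer--Vietoris Spectral Sequence}\label{SecMV}

Fix $n\geq1$. Let $C_\bullet\defeq\bigwedge^\bullet K[\CH_n]$, with the differential $\partial$ that is the graded derivation sending every $h\in\CH_n$ to $1$. This is the augmented chain complex of a simplex, so it is acyclic. After ordering $\CH_n$, the space $C_k$ has a basis $(e_S)$ indexed by the subsets with $k$ elements.

\begin{lemma}[{cf.\ \cite[\S 2]{SS91}}]\label{LemMV}
There is a spectral sequence with finitely many columns
\[
E_1^{-k,q}=\bigoplus_{S\subset\CH_n,\ \# S=k}H^q_{T_n(S)}\,e_S\ \Longrightarrow\ H^{q-k}(\CX_n,\CE)
\]
whose first differential is induced by $\partial$. Let $V^0_n\subset V^1_n\subset\ldots$ be the resulting filtration of $\CE(\CX_n)$, so that $V^j_n/V^{j-1}_n=E_\infty^{-j,j}$. If $\# S=j\geq1$ and $s\in\CE(A_n(S))$, then $s\vert_{\CX_n}$ lies in $V^j_n$, and its class is represented by $\pm\sigma(s)e_S$.
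\end{lemma}

\begin{proof}
Choose an injective resolution $\CE\to\CI^\bullet$. For $I\subset\CH_n$ and a quasi-compact open $U\subset\BP$, let $\mathsf{K}(I,U)$ be the total complex of $\bigoplus_{S\subset I}\Gamma_{T_n(S)}(U,\CI^\bullet)\,e_S$, with $e_S$ in degree $-\# S$. Let $h\in I$. Since the $\CI^q$ are flasque, the sequences
\[
0\to\Gamma_{T_n(S\cup\{h\})}(U,\CI^\bullet)\to\Gamma_{T_n(S)}(U,\CI^\bullet)\to\Gamma_{T_n(S)}(U\cap A_n(h),\CI^\bullet)\to0
\]
are exact. Now $\mathsf{K}(I,U)$ is the cone of the map formed by the left hand arrows for $S\subset I\setminus\{h\}$. So it maps quasi-isomorphically to $\mathsf{K}(I\setminus\{h\},U\cap A_n(h))$. By induction, restricting the coefficient of $e_\emptyset$ is a quasi-isomorphism $\mathsf{K}(I,\BP)\to\CI^\bullet(A_n(I))$. Filtering $\mathsf{K}(\CH_n,\BP)$ by $\# S$ gives the spectral sequence.

For $S=\{h_1,\ldots,h_j\}$, the section $s$ corresponds to a cocycle in the subcomplex $\mathsf{K}(S,\BP)$, which lies in the $j$-th step of the filtration. The projection from a cone to its source induces the connecting homomorphism. Hence the coefficient of $e_S$ in this cocycle represents, up to sign, the image of $s$ under the connecting homomorphisms
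\[
\CE(A_n(h_1,\ldots,h_j))\lra H^1_{T_n(h_1)}(A_n(h_2,\ldots,h_j),\CE)\lra\ldots\lra H^j_{T_n(S)} .
\]
To compute these, replace $\Gamma_{T_n(S')}(U,\CI^\bullet)$ by the quasi-isomorphic augmented \v{C}ech complex $\bigoplus_{S''\subset S'}\CI^\bullet(U\cap A_n(S''))$. The $i$-th connecting homomorphism then becomes, up to sign, the inclusion of the summands with $h_i\in S''$. So the composite places $s$ in the summand $S''=S$, where it represents $\pm\sigma(s)$.
\end{proof}

The spectral sequence is natural in the following sense. Let $g\in G$, and choose $c\geq0$ with $\pi^cg^{\pm1}W_0\subset W_0$. For $n'\geq n+2c$, the permutation $h\mapsto gh$ of $\CH$ induces a map $\CH_{n'}\to\CH_n$, and $gT_{n'}(h)\subset T_n(gh)$ for all $h$. Applying $g$ to the cohomology classes and to the exterior algebra therefore gives a morphism from the spectral sequence of level $n'$ to that of level $n$. On the abutments it is the map $g\colon\CE(\CX_{n'})\to\CE(\CX_n)$. We call these morphisms, and the maps they induce, \emph{translations}. For $g=1$ they are the transition maps.

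\subsection{Degeneration and Splitting}

\begin{lemma}[{cf.\ \cite{Fol66}}]\label{LemFolkman}
Let $(w_i)_{i\in I}$ be a finite family in a vector space $E$ of dimension $r$ over some field. Let $C(I,E)$ be the quotient of $\bigwedge^\bullet K[I]$ by the span of those $e_S$ for which $(w_i)_{i\in S}$ does not span $E$. Then $C(I,E)$ has no homology outside degree $r$.
\end{lemma}

\begin{proof}
Suppose that all $w_i$ vanish. If $r>0$, the complex is zero. If $r=0$, it is $\bigwedge^\bullet K[I]$, which has no homology in positive degrees. If some $w_i\neq0$, then separating the subsets that contain $i$ from the others gives an exact sequence
\[
0\lra C(I\setminus\{i\},E)_\bullet\lra C(I,E)_\bullet\lra C(I\setminus\{i\},E/\langle w_i\rangle)_{\bullet-1}\lra0 ,
\]
and we conclude by induction on $\# I$.
\end{proof}

For $1\leq j\leq d$ we introduce two spaces of cocycles:
\begin{align*}
Z^j_n&\defeq\big\{\phi\colon\CH_n^{j+1}\to K \,\big\vert\, \dd\phi=0,\text{ and }\phi(\uh)=0\text{ whenever }r_n(\uh)\leq j\big\},\\
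F^j_n&\defeq\Ker\bigg(\prod_{\uh\in\CH_n^{j}}\big(\tH^j_{T_n(\uh)}\big)'\overset{\dd}{\lra}\prod_{\uh\in\CH_n^{j+1}}\big(\tH^j_{T_n(\uh)}\big)'\bigg).
\end{align*}
In the second line $\dd$ is formed with the restriction maps. The elements of both spaces are automatically alternating. Indeed, they vanish on tuples with a repeated entry, in the case of $F^j_n$ by Lemma \ref{LemTube} and Proposition \ref{PropLocal} (i). The cocycle relation at $(\ldots,h,h',h,\ldots)$ then shows that exchanging $h$ and $h'$ changes the sign.

\begin{proposition}\label{PropFinite}
\begin{enumerate}
\item The subspaces $V^j_n$ are closed, $V^0_n=H^0$, and $V^d_n=\CE(\CX_n)$. For $1\leq j\leq d$, the Banach space $V^j_n/V^{j-1}_n$ is the direct sum of a finite-dimensional space and of finitely many $\tH^j_{T_n(S)}$ with $\# S=r_n(S)=j$.
\item For $1\leq j\leq d$ there are exact sequences, compatible with translations,
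\[
0\lra(H^j)'\otimes_KZ^j_n\lra(V^j_n/V^{j-1}_n)'\lra F^j_n\lra0 ,
\]
in which the map onto $F^j_n$ is continuous.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $C^{\leq q}_\bullet\subset C_\bullet$ be the subcomplex spanned by the $e_S$ with $r_n(S)\leq q$. By Lemma \ref{LemTube} and Proposition \ref{PropLocal} (i), forgetting supports gives an exact sequence of complexes
\[
0\lra\widetilde{C}^q_\bullet\lra E_1^{-\bullet,q}\lra H^q\otimes_KC^{\leq q}_\bullet\lra0 ,\qquad\widetilde{C}^q_\bullet\defeq\bigoplus_{r_n(S)=q}\tH^q_{T_n(S)}\,e_S .
\]
All three complexes vanish for $q>d$.

We filter $\widetilde{C}^q$ and $C^{\leq q}$ by the cardinality of $\langle S\rangle$. For a module $Q$ of the form $\langle S\rangle$, let $C^Q$ be the subquotient complex of $C$ whose basis consists of all $e_S$ with $\langle S\rangle=Q$. The associated graded complexes are
\[
\bigoplus_{r_n(Q)=q}\tH^q_{T_n(Q)}\otimes_KC^Q\qquad\text{and}\qquad\bigoplus_{r_n(Q)\leq q}C^Q .
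\]
By Nakayama's lemma, $C^Q=C(I,Q/\pi Q)$, where $I$ is the set of those $h\in\CH_n$ that lie in $Q$. So Lemma \ref{LemFolkman} shows that $C^Q$ has homology only in degree $r_n(Q)$. Hence $\widetilde{C}^q$ has homology only in degree $q$, and $C^{\leq q}$ only in degrees $\leq q$. But $C^{\leq q}$ agrees with the acyclic complex $C$ in degrees $\leq q$, so it has no homology in degrees $<q$ either.

It follows that $E_2^{-k,q}=0$ for $k\neq q$, and thus $E_2=E_\infty$. We obtain $V^0_n=H^0$, $V^d_n=\CE(\CX_n)$, and exact sequences
\begin{equation}\label{EqGraded}
0\lra H_j(\widetilde{C}^j)\lra V^j_n/V^{j-1}_n\lra H^j\otimes_KH_j(C^{\leq j})\lra0 .
\end{equation}

Next we determine the topology. If $r_n(Q)=j$, then $C^Q$ vanishes in degrees $<j$. So $H_j(C^Q)$ has a basis consisting of classes of elements $e_S$. Let $\mathcal{B}_j$ be the collection of the sets $S$ chosen in this way, for all such $Q$. The map
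\[
\bigoplus_{S\in\mathcal{B}_j}\tH^j_{T_n(S)}\,e_S\lra H_j(\widetilde{C}^j)
\]
is bijective, because it is so on graded pieces. By Proposition \ref{PropLocal} (ii) and Theorem \ref{ThmFA} (iv), each symbol map has a continuous linear section $\tH^j_{T_n(S)}\to\CE(A_n(S))$, which we compose with the restriction to $\CX_n$. We also choose finite-dimensional subspaces $\Theta_j\subset V^j_n$ mapping bijectively to the right hand term of \eqref{EqGraded}. By Lemma \ref{LemMV} and \eqref{EqGraded}, the resulting continuous map of Banach spaces
\begin{equation}\label{EqPartial}
H^0\oplus\bigoplus_{j=1}^d\bigg(\Theta_j\oplus\bigoplus_{S\in\mathcal{B}_j}\tH^j_{T_n(S)}\bigg)\lra\CE(\CX_n)
\end{equation}
is bijective and takes the $j$-th partial sum onto $V^j_n$. It is a topological isomorphism by the open mapping theorem. This is the partial fraction decomposition, and it proves (i).

For every $S$ with $j$ elements, the map $\tH^j_{T_n(S)}e_S\to V^j_n/V^{j-1}_n$ is continuous, since by Lemma \ref{LemMV} it is induced, up to sign, by restricting sections. In view of \eqref{EqPartial}, a linear form on $V^j_n/V^{j-1}_n$ is therefore continuous if and only if its pullbacks along all these maps are. Now take the algebraic dual of \eqref{EqGraded}. As $H_j(\widetilde{C}^j)$ is the cokernel of $\widetilde{C}^j_{j+1}\to\widetilde{C}^j_j$, the linear forms on it with continuous pullbacks make up $F^j_n$. On the other side, acyclicity of $C$ gives
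\[
H_j(C^{\leq j})\cong H_{j+1}(C/C^{\leq j})=C_{j+1}\big/\big(C^{\leq j}_{j+1}+\partial C_{j+2}\big),
\]
and the dual of this space is $Z^j_n$. This yields the sequence in (ii). Its maps do not involve the choices made for \eqref{EqPartial}, and they commute with translations by construction.
\end{proof}

\section{The Filtration of $H^0(\CX,\CE)$ and its Subquotients}

It remains to take the inductive limit in Proposition \ref{PropFinite} (ii). We first express the outer terms in Theorem \ref{ThmA} through cocycles.

\subsection{Generalized Steinberg Representations as Spaces of Cocycles}

Let $N$ be a finite-dimensional $K$-vector space, let $\CH(N)$ be the profinite set of lines in $N$, and let $0\leq s<\dim N$. We write $Z^s(N)$ for the space of locally constant functions $\phi\colon\CH(N)^{s+1}\to K$ that satisfy $\dd\phi=0$ and vanish on linearly dependent tuples. We write $v^s(N)$ for the space of locally constant functions of flags $N_1\subset\ldots\subset N_s\subset N$ with $\dim N_i=i$, modulo the span of the functions that are independent of some $N_i$. By definition,
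\[
v^j(W)=v^G_{P_{(d-j+1,1,\ldots,1)}}\qquad\text{and}\qquad v^{j-1}(K^j)=v^{\GL_j(K)}_{B_j}.
\]

\begin{lemma}[{cf.\ \cite[\S 3]{SS91}, \cite{IS01}}]\label{LemSteinberg}
There is a $\GL(N)$-equivariant isomorphism $Z^s(N)\cong v^s(N)$.
\end{lemma}

\begin{proof}
For $a,k\geq0$, consider the pairs formed by a chain $0\neq N_1\subsetneq\ldots\subsetneq N_a$ of subspaces of dimension $\leq s$ and a tuple $\uh\in\CH(N)^k$ whose span has dimension $\leq s$ and lies in every $N_i$. They form a profinite set $\Omega_{a,k}$. The spaces $C^\infty(\Omega_{a,k})$ of locally constant functions form a double complex, with the coboundary $\dd$ in each of the two sets of variables.

We claim that $C^\infty(\Omega_{\bullet,k})$ is exact for $k\geq1$, and that $C^\infty(\Omega_{a,\bullet})$ is exact for $a\geq1$. It suffices to check this on the fibres over $\Omega_{0,k}$ and $\Omega_{a,0}$ respectively. Indeed, if a cocycle has a primitive on a fibre, then by compactness any locally constant extension of it is a primitive over a neighbourhood, and such primitives can be patched along a finite partition of the base. Over a tuple $\uh$, a contracting homotopy is given by inserting the span of $\uh$ at the start of the chain, with the value zero if it is already there. This preserves local constancy, since $\dim N_1$ decides which case occurs. Over a chain, a contracting homotopy is given by inserting a fixed line of $N_1$ at the start of the tuple.

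Consequently the total complex maps quasi-isomorphically onto both $C^\infty(\Omega_{\bullet,0})$ and $C^\infty(\Omega_{0,\bullet})$. The first of these ends in degree $s$, where its cohomology is $v^s(N)$. The second agrees with the exact complex $C^\infty(\CH(N)^\bullet)$ in degrees $\leq s$, and $\Omega_{0,s+1}$ is the set of dependent tuples. So $\dd$ identifies its cohomology in degree $s$ with $Z^s(N)$.
\end{proof}

\subsection{The Dual of the Completed Tensor Product}\label{SecTensor}

Fix $j\in\{1,\ldots,d\}$. Let $N\subset W$ be the span of $J_j$, and write $P=P_{(d-j+1,j)}$, $L=L(J_j)$ and $T_n=T_n(J_j)$. By Lemma \ref{LemSteinberg} we have $\DM_j=D(G)\cotimes_{D(\Fg,P),\iota}M$ with
\[
M\defeq\tH^j_L\cotimes_KZ^{j-1}(N)'_b .
\]
A basis of $Z^{j-1}(N)$ identifies $M$ with an at most countable product of copies of $\tH^j_L$. So $M$ is a nuclear Fr\'echet space with strong dual $R\defeq(\tH^j_L)'\otimes_KZ^{j-1}(N)$. We view the elements of $R$ as locally constant cocycles $v\colon\CH(N)^j\to(\tH^j_L)'$ that vanish on dependent tuples. Let $R_n$ be the Banach space of those $v$ that take values in $(\tH^j_{T_n})'$ and depend only on the class of the tuple modulo $\pi^n$. By Corollary \ref{CorStalk}, $R$ is the increasing union of the $R_n$.

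Let $v\in R_n$, and let $x=up$ with $u\in G_n$ and $p\in P$. Since $xL\subset T_n$, the element $x$ induces a map $\tH^j_L\to\tH^j_{T_n}$. We define $vx\in R$ by
\[
(vx)(\uh)\defeq v(p\uh)\circ x .
\]
This does not depend on the decomposition of $x$, and is compatible with increasing $n$. For $x\in P$ it is the transpose of the action of $x$ on $M$. If $n'$ is large in terms of $x$, then $vx\in R_{n'}$ and $pG_{n'}p^{-1}\subset G_n$, and the definition gives
\begin{equation}\label{EqAssoc}
(vx)y=v(xy)\quad\text{for all }y\in G_{n'}P .
\end{equation}

For $m\in M$ put $c_{v,m}(x)\defeq\langle vx,m\rangle$ on the open and closed set $G_nP$, and extend this function by zero. The space $R_n$ is the tensor product of $(\tH^j_{T_n})'$ with a finite-dimensional space, and $\tH^j_{T_n}$ is a $G_n$-equivariant quotient of $\CE(A_n(J_j))$. So Lemma \ref{LemAffinoid} (ii) shows that $(v,m)\mapsto c_{v,m}\vert_{G_n}$ is a continuous bilinear map
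\begin{equation}\label{EqCoeff}
R_n\times M\lra\CO(\BG_n).
\end{equation}
Since $c_{v,m}(up)=c_{v,pm}(u)$, the function $c_{v,m}$ is locally analytic on $G$.

We can now describe the action of $D(\Fg,P)$ on $M$. Recall that $C^{\la}(G,K)$ is the product of the spaces $C^{\la}(G_0g,K)$ of compact type. Hence $D(G)$ is the direct sum of the nuclear Fr\'echet spaces $D(G_0g)$, and its dual is $C^{\la}(G,K)$. Convolution is given by $(\mu*\nu)(f)=\mu\big(g\mapsto\nu(x\mapsto f(gx))\big)$, and $\delta_g$ denotes a Dirac distribution. The distributions that kill all functions vanishing near $P$ form a subalgebra $D(G)_P$, which contains $D(\Fg,P)$. For $\nu\in D(G)_P$ we define $\nu*m$ by
\begin{equation}\label{EqAction}
\langle v,\nu*m\rangle=\nu(c_{v,m})\quad\text{for all }v\in R .
\end{equation}
The right hand side is independent of $n$, and is continuous in $v\in R_n$ by \eqref{EqCoeff}. So it defines an element of $R'=M$ by Lemma \ref{LemAuto}. By \eqref{EqAssoc},
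\[
\langle v,\nu*(\nu'*m)\rangle=\nu\big(x\mapsto\nu'(c_{vx,m})\big)=(\nu*\nu')(c_{v,m}),
\]
so $M$ is a $D(G)_P$-module. The action is separately continuous by the closed graph theorem, as $D(G)_P$ is a direct sum of Fr\'echet spaces. Formula \eqref{EqAction} says that $D(P)$ acts by integrating the action of $P$, and that $\hy(G)$ acts by differentiating the action of $G_n$ on $\tH^j_{T_n}$, and trivially on the Steinberg factor. This is the module structure in Theorem \ref{ThmA}.

Let $F^j$ be the space of functions $f\colon G\to R$ with the following property: for every $g\in G$ there is an $n$ such that
\begin{equation}\label{EqF}
f(g)\in R_n\qquad\text{and}\qquad f(gx)=f(g)x\quad\text{for all }x\in G_nP .
\end{equation}
The group $G$ acts on $F^j$ by left translation.

\begin{proposition}\label{PropTensor}
The space $\DM_j$ is a nuclear Fr\'echet space. Sending $\beta\in\DM_j'$ to the function $g\mapsto\beta(\delta_g\otimes\,\cdot\,)$ is a $G$-equivariant bijection $\DM_j'\to F^j$.
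\end{proposition}

\begin{proof}
By the Iwasawa decomposition, $G=\bigsqcup_iG_0p_i$ with $p_i\in P$. The formula $(\mu*\delta_{p_i})\otimes m\mapsto\mu\otimes p_im$, for $\mu\in D(G_0)$, defines a continuous map $D(G)\otimes_{K,\iota}M\to D(G_0)\otimes_{K,\iota}M$ that commutes with the maps to $D(G)\otimes_{D(\Fg,P),\iota}M$. So the last space is a topological quotient of $D(G_0)\otimes_{K,\iota}M$. The first claim follows by Theorem \ref{ThmFA} (iii).

An element of $\DM_j'$ is a separately continuous bilinear form $\beta$ on $D(G)\times M$ that is balanced over $D(\Fg,P)$. For any separately continuous $\beta$, put $f(g)\defeq\beta(\delta_g,\cdot\,)\in R$ and $f_m(g)\defeq\langle f(g),m\rangle$. Since $D(G)'=C^{\la}(G,K)$, the function $f_m$ is locally analytic and $\beta(\mu,m)=\mu(f_m)$. In particular $f$ determines $\beta$. By \eqref{EqAction} and the formula for convolution, $\beta$ is balanced if and only if
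\begin{equation}\label{EqBalanced}
\nu\big(x\mapsto f_m(gx)-c_{f(g),m}(x)\big)=0\quad\text{for all }g\in G,\ m\in M,\ \nu\in D(\Fg,P).
\end{equation}

Assume \eqref{EqBalanced}. Taking $\nu=\delta_p$ gives $f(gp)=f(g)p$. Taking $\nu\in\hy(G)$ shows that the function in brackets has vanishing Taylor series at $1$, so it vanishes near $1$. For fixed $g$, the Fr\'echet space $M$ is therefore the union, over all large $n$, of the closed subspaces
\[
\big\{m\in M \,\big\vert\, \langle f(gu)-f(g)u,m\rangle=0\text{ for all }u\in G_n\big\}.
\]
By Baire's theorem one of them equals $M$. Hence $f\in F^j$.

Conversely, let $f\in F^j$. By \eqref{EqF} and \eqref{EqCoeff}, the map $m\mapsto f_m$ is continuous from $M$ to $C^{\la}(G,K)$. So $\beta(\mu,m)\defeq\mu(f_m)$ is separately continuous. It satisfies \eqref{EqBalanced}, because the function in brackets vanishes near $P$.
\end{proof}

\subsection{Passage to the Limit}

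The translations of Section \ref{SecMV} make $\varinjlim_nZ^j_n$ and $\varinjlim_nF^j_n$ into representations of $G$.

\begin{proposition}\label{PropLimit}
There are $G$-equivariant isomorphisms of vector spaces
\[
\varinjlim_nZ^j_n\cong Z^j(W)\qquad\text{and}\qquad\varinjlim_nF^j_n\cong F^j .
\]
\end{proposition}

\begin{proof}
The compact sets $\{\uh\in\CH^{j+1}\mid r_n(\uh)\leq j\}$ decrease with $n$, and their intersection is the set of dependent tuples. A locally constant function vanishes on the intersection if and only if it vanishes on one of these sets. This gives the first isomorphism.

For the second, consider families $\lambda=(\lambda_{\uh})_{\uh\in\CH^k}$ with $\lambda_{\uh}\in(\tH^j_{L(\uh)})'$. We call $\lambda$ \emph{locally constant} if $\CH^k$ is covered by open sets $\Omega$ of the following kind: there are a tube $T$ and a form $\ell\in(\tH^j_T)'$ such that, for all $\uh\in\Omega$, we have $L(\uh)\subset T$ and $\lambda_{\uh}$ is the restriction of $\ell$. This notion is preserved by $G$. By Corollary \ref{CorStalk} and the compactness of $\CH^k$, restriction identifies
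\[
\varinjlim_n\prod_{\uh\in\CH_n^k}\big(\tH^j_{T_n(\uh)}\big)'
\]
with the space of locally constant families. Moreover, $\tH^j_{L(\uh)}$ vanishes unless $\uh$ spans a space of dimension $j$, that is, a translate $gN$. So $\varinjlim_nF^j_n$ consists of the locally constant families $\lambda$ on $\CH^j$ for which all the functions
\begin{equation}\label{EqMatch}
f(g)\colon\CH(N)^j\lra(\tH^j_L)',\qquad f(g)(\uh)\defeq\lambda_{g\uh}\circ g ,
\end{equation}
with $g\in G$, are cocycles. These functions vanish on dependent tuples. The map $\lambda\mapsto f$ is injective and $G$-equivariant. We show that its image is $F^j$.

Let $\lambda$ come from $\tilde\lambda\in F^j_n$. For $\uh\in\CH(N)^j$ we have $T_n\subset T_n(\uh)$, so $f(1)\in R_n$. If $x=up\in G_nP$, then $x\uh\equiv p\uh$ modulo $\pi^n$, and hence
\[
f(x)(\uh)=\tilde\lambda_{p\uh}\circ x=(f(1)x)(\uh).
\]
This is \eqref{EqF} for $g=1$. Applying it to the translates of $\lambda$ gives $f\in F^j$.

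Conversely, let $f\in F^j$. Every tuple in $\CH^j$ has the form $g\uh$ with $g\in G_0$ and $\uh\in\CH(N)^j$, and for an independent tuple the coset $gP$ is unique. Since $f(gp)=f(g)p$, there is a unique family $\lambda$ that satisfies \eqref{EqMatch}. It remains to see that $\lambda$ is locally constant. Fix $(g,\uh)$, and take $n$ as in \eqref{EqF}. For all $u\in G_n$, and all $\uh'\in\CH(N)^j$ congruent to $\uh$ modulo $\pi^n$, the form $\lambda_{gu\uh'}$ is the restriction of the single form
\[
f(g)(\uh)\circ g^{-1}\in\big(\tH^j_{gT_n}\big)' .
\]
If $\uh$ is independent, then $gG_n\uh$ is a neighbourhood of $g\uh$. So $\lambda$ is locally constant near every independent tuple. The same description shows that the pairs $(g,\uh)\in G_0\times\CH(N)^j$ with $f(g)(\uh)\neq0$ form a closed, hence compact, set. Its image in $\CH^j$ is the set where $\lambda$ is non-zero. This set is thus closed and contains no dependent tuple. So $\lambda$ vanishes near every dependent tuple.
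\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
Recall the representation $\Lambda=\bigcup_n\Lambda_n$ from Corollary \ref{CorLA}. For $1\leq j\leq d+1$, let $\Lambda^j_n\subset\Lambda_n$ be the annihilator of $V^{j-1}_n$, and put $\Lambda^j\defeq\bigcup_n\Lambda^j_n$. These subspaces are $G$-stable, since translations respect the filtrations. By Proposition \ref{PropFinite} (i), $\Lambda^1$ is the annihilator of $H^0$ and $\Lambda^{d+1}=0$. The Hahn--Banach theorem gives $\Lambda^j_n/\Lambda^{j+1}_n=(V^j_n/V^{j-1}_n)'$. We take the inductive limit in Proposition \ref{PropFinite} (ii), and apply Proposition \ref{PropLimit}, Lemma \ref{LemSteinberg} and Proposition \ref{PropTensor}. This gives exact sequences of abstract $G$-representations
\begin{equation}\label{EqFinal}
0\lra(H^j)'\otimes_Kv^j(W)\lra\Lambda^j/\Lambda^{j+1}\lra(\DM_j)'_b\lra0
\end{equation}
whose outer terms are of compact type.

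We show by induction that the $\Lambda^j$ are closed and that \eqref{EqFinal} is strict. The subspace $\Lambda^1$ is closed. Suppose that $\Lambda^j$ is closed, and hence of compact type. The linear forms $f\mapsto f(g)(\uh)(s)$, for $g\in G$, $\uh\in\CH(N)^j$ and $s\in\tH^j_L$, separate the points of $F^j=(\DM_j)'_b$. They are continuous, being evaluations at elements of $\DM_j$. By \eqref{EqMatch}, their pullbacks to $F^j_n$, and so to $\Lambda^j_n$, are continuous. Lemma \ref{LemAuto} now shows that $\Lambda^j\to(\DM_j)'_b$ is continuous and open.

Its kernel $E$ is therefore closed, and is the union of the Banach spaces $E_n\defeq\Ker(\Lambda^j_n\to F^j_n)$. On $E_n$, the surjection $E\to(H^j)'\otimes_Kv^j(W)$ factors through the finite-dimensional Hausdorff quotient $E_n/\Lambda^{j+1}_n$. By Lemma \ref{LemAuto} again, this surjection is continuous and open. Hence its kernel $\Lambda^{j+1}$ is closed, and \eqref{EqFinal} is strictly exact. All its terms are Hausdorff subquotients of $\Lambda$ by closed invariant subspaces, so they are locally analytic representations.

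Finally, let $V^j\subset H^0(\CX,\CE)$ be the annihilator of $\Lambda^{j+1}$, for $0\leq j\leq d$. These subspaces are closed and $G$-stable, with $V^0=H^0(\BP^d_K,\CE)$ and $V^d=H^0(\CX,\CE)$. By Theorem \ref{ThmFA} (i) we have $(V^j/V^{j-1})'_b\cong\Lambda^j/\Lambda^{j+1}$. So \eqref{EqFinal} is the sequence asserted in the theorem.
\end{proof}

\appendix

\section{Tools from Non-Archimedean Functional Analysis}\label{App}

Besides the Hahn--Banach, open mapping and closed graph theorems, we use the following standard results. They hold over a non-archimedean local field of any characteristic. A space is \emph{of compact type} if it is the inductive limit of a sequence of Banach spaces with injective compact transition maps.

\begin{apptheorem}\label{ThmFA}
\begin{enumerate}
\item Strong duality is an anti-equivalence between nuclear Fr\'echet spaces and spaces of compact type. Both classes are stable under passing to closed subspaces and to quotients by closed subspaces. If $E$ lies in either class and $E_1\subset E$ is closed, then $(E/E_1)'_b=E_1^\perp$ and $(E_1)'_b=E'_b/E_1^\perp$.
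\item Let $E$ be the projective limit of a sequence of Banach spaces $E_n$ whose transition maps are compact with dense image. Then $E$ is a nuclear Fr\'echet space, it has dense image in each $E_n$, and $E'_b=\varinjlim_nE_n'$.
\item Countable products of nuclear Fr\'echet spaces are nuclear Fr\'echet spaces. For two such spaces, the inductive and projective tensor product topologies agree, and the Hausdorff completion of any quotient of the tensor product is a nuclear Fr\'echet space.
\item Every continuous linear surjection between Banach spaces has a continuous linear section.
\item Let a Hausdorff locally convex space $F$ be the increasing union of a sequence of continuously embedded Banach spaces $F_n$. Then every continuous linear map from a Banach space to $F$ factors continuously through some $F_n$.
\end{enumerate}
\end{apptheorem}

For (i)--(iii) see \cite[\S\S 16, 17, 19, 20]{Sch02}, \cite[\S 3.1]{DKPS97} and \cite[\S 1]{ST02a}. Part (iv) follows from \cite[Prop.\ 10.5]{Sch02}, and (v) is \cite[I.\ \S 3.3 Prop.\ 1]{Bou87}. We need one consequence.

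\begin{applemma}\label{LemAuto}
Let $u\colon E\to F$ be a linear map between spaces of compact type, and let $E$ be the increasing union of continuously embedded Banach spaces $E_n$. Suppose that some subset $\Sigma\subset F'$ separates the points of $F$, and that $\ell\circ u$ is continuous on $E_n$ for all $\ell\in\Sigma$ and all $n$. Then $u$ is continuous. If $u$ is surjective, it is also open.
\end{applemma}

\begin{proof}
We apply Theorem \ref{ThmFA} (v) three times. First, apply it to $F$ with the weak topology defined by $\Sigma$. It shows that $u$ maps $E_n$ continuously into one of the Banach spaces defining $F$. Second, each of the Banach spaces defining $E$ maps continuously into some $E_n$. So $u$ is continuous. Third, if $u$ is surjective, then each of the Banach spaces defining $F$ maps continuously into some $E_n/(E_n\cap\Ker u)$. So the inverse $F\to E/\Ker u$ is continuous.
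\end{proof}

\begin{thebibliography}{99}

\bibitem{AGZ03} J. \`Alvarez Montaner, R. Garc\'ia L\'opez and S. Zarzuela Armengou, \emph{Local cohomology, arrangements of subspaces and monomial ideals}, Adv. Math. \textbf{174} (2003), 35--56.

\bibitem{Bou87} N. Bourbaki, \emph{Topological Vector Spaces. Chapters 1--5}, Springer, 1987.

\bibitem{BQ24} C. Breuil and Z. Qian, \emph{Splitting and making explicit the de Rham complex of the Drinfeld space}, arXiv:2407.06651.

\bibitem{BV99} M. Brion and M. Vergne, \emph{Arrangement of hyperplanes I. Rational functions and Jeffrey--Kirwan residue}, Ann. Sci. \'Ecole Norm. Sup. \textbf{32} (1999), 715--741.

\bibitem{DKPS97} N. De Grande-De Kimpe, J. K\k{a}kol, C. Perez-Garcia and W. H. Schikhof, \emph{$p$-adic locally convex inductive limits}, in: $p$-adic Functional Analysis, Lecture Notes in Pure and Appl. Math. \textbf{192}, Dekker, 1997, 159--222.

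\bibitem{Fol66} J. Folkman, \emph{The homology groups of a lattice}, J. Math. Mech. \textbf{15} (1966), 631--636.

\bibitem{IS01} A. Iovita and M. Spiess, \emph{Logarithmic differential forms on $p$-adic symmetric spaces}, Duke Math. J. \textbf{110} (2001), 253--278.

\bibitem{Jun20} D. Junger, \emph{Cohomologie analytique des arrangements d'hyperplans}, arXiv:2012.12729.

\bibitem{LSW26} Z. Li, B. Su and Z. Wu, \emph{Bernstein--Zelevinsky duality for equivariant vector bundles on Drinfeld spaces}, arXiv:2611.23831.

\bibitem{Lin23} G. Linden, \emph{Equivariant vector bundles on the Drinfeld upper half space over a local field of positive characteristic}, arXiv:2304.03166.

\bibitem{Lin24} G. Linden, \emph{The functors $\mathcal{F}^G_P$ over local fields of positive characteristic}, arXiv:2407.06873.

\bibitem{Orl08} S. Orlik, \emph{Equivariant vector bundles on Drinfeld's upper half space}, Invent. Math. \textbf{172} (2008), 585--656.

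\bibitem{Poh} K. Pohlkamp, \emph{Randwerte holomorpher Funktionen auf $p$-adischen symmetrischen R\"aumen}, Diplomarbeit, Universit\"at M\"unster.

\bibitem{vdP92} M. van der Put, \emph{Serre duality for rigid analytic spaces}, Indag. Math. (N.S.) \textbf{3} (1992), 219--235.

\bibitem{Sch92} P. Schneider, \emph{The cohomology of local systems on $p$-adically uniformized varieties}, Math. Ann. \textbf{293} (1992), 623--650.

\bibitem{Sch02} P. Schneider, \emph{Nonarchimedean Functional Analysis}, Springer, 2002.

\bibitem{SS91} P. Schneider and U. Stuhler, \emph{The cohomology of $p$-adic symmetric spaces}, Invent. Math. \textbf{105} (1991), 47--122.

\bibitem{ST02a} P. Schneider and J. Teitelbaum, \emph{Locally analytic distributions and $p$-adic representation theory, with applications to $\GL_2$}, J. Amer. Math. Soc. \textbf{15} (2002), 443--468.

\bibitem{ST02b} P. Schneider and J. Teitelbaum, \emph{$p$-adic boundary values}, Ast\'erisque \textbf{278} (2002), 51--125.

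\end{thebibliography}

\end{document}
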